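\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Stable ILMs near the fold]{Classification of stable intrinsic localized modes near the fold on the lattice with competing power nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete nonlinear Schr\"odinger equation with competing powers $2\le p<q$ in the anticontinuum limit. Its intrinsic localized modes on $N$ adjacent sites are labeled by $4^N$ codes built from a smaller and a larger state. Near the fold where these states merge, we determine the spectral stability of every code, for all $N$, $p$, and $q$. Up to symmetries, at most four codes of each length are stable. We prove that the stacked codes found numerically by Alfimov, Korchagin, and Pelinovsky are among them, and we obtain the sharp width, of order $N^{-4}$, of their stability window. The degenerate cubic--quintic case is included.
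\end{abstract}
\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation with competing powers,
\begin{equation}\label{dnls}
i\dot u_n+\varepsilon(u_{n+1}-2u_n+u_{n-1})-f(u_n)=0,\qquad f(u)=u(1-|u|^{p-1}+\gamma|u|^{q-1}),
\end{equation}
where $n\in\mathbb Z$, $\varepsilon,\gamma>0$, and $2\le p<q$ are integers, models waveguide arrays for $(p,q)=(3,5)$ and condensates with quantum fluctuations for $(p,q)=(2,3)$ and $(3,4)$, see \cite{AKA,AKP,CTCM}. Its real stationary solutions ${\bf u}\in\ell^2(\mathbb Z)$ are the {\it intrinsic localized modes} (ILMs). If
\[
0<\gamma<\gamma_{p,q}=\frac{p-1}{q-1}\Big(\frac{q-p}{q-1}\Big)^{\frac{q-p}{p-1}},
\]
then $f$ has two positive roots $a<A$ with $f'(a)<0<f'(A)$. They merge at the {\it fold} $\gamma=\gamma_{p,q}$. In the anticontinuum limit (ACL) $\varepsilon\to0$, every vector $\tilde{\bf u}\in\{\pm a,\pm A\}^N$, extended by zeros, continues to a unique ILM at an $O(\varepsilon)$ distance in $\ell^2$, see \cite{MA} and \cite[Proposition 1]{AKP}. We write $\tilde{\bf u}$ as a {\it code} with symbols $a_\pm,A_\pm$, and we identify codes that differ by reversal or by an overall sign.

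The linearization at ${\bf u}$ is described by the operators
\[
{\bf L}^+=-\varepsilon\Delta_2+f'(u_n),\qquad {\bf L}^-=-\varepsilon\Delta_2+1-|u_n|^{p-1}+\gamma|u_n|^{q-1},
\]
where $\Delta_2$ is the second difference. The ILM is spectrally stable if the spectrum of ${\bf L}^+{\bf L}^-$ lies in $[0,\infty)$. For a given $\gamma$, we call a code {\it stable} ({\it unstable}) if its ILM is spectrally stable (unstable) for all sufficiently small $\varepsilon>0$.

For the cubic DNLS equation, the stable codes are the sign-alternating ones \cite{PKF}. For (\ref{dnls}), bifurcations of ILMs were computed in \cite{AKA}, and stability in the ACL was studied by Alfimov, Korchagin, and Pelinovsky \cite{AKP}. They proved that
\[
\mathcal A_A=(A_+A_+\dots A_+)\quad\text{and}\quad \mathcal A_a=(a_+a_-\dots a_\pm)
\]
are stable for all $\gamma$. More generally, they treated the codes for which the truncation of ${\bf L}^+$ or ${\bf L}^-$ is semidefinite, and there are $O(2^N)$ of these. For the other codes, both truncations are indefinite and complex eigenvalues may occur. Computations in \cite{AKP} for $N\le10$ indicated that some of the stacked codes
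\[
\mathcal A^\pm_{n,m}=(\underbrace{A_+\dots A_+}_{n}\,\underbrace{a_\pm a_\mp\dots}_{m})
\]
are stable near the fold. The analysis of the limit $\gamma\to\gamma_{p,q}$ was left there as an open problem. Our main result solves it.

\begin{theorem}\label{th1}
Let $2\le p<q$ and $N\ge2$. There is $\gamma_*\in(0,\gamma_{p,q})$ such that, for every $\gamma\in(\gamma_*,\gamma_{p,q})$, the following codes of length $N$ are stable and all other codes of length $N$ are unstable:
\begin{itemize}
\item[(A)] $\mathcal A_A$ and $\mathcal A_a$;
\item[(B)] $\mathcal A^-_{k+1,k}$, if $N=2k+1$;
\item[(C)] $\mathcal A^+_{k,k}$, if $N=2k$ and either $p+q\ge9$ or $(p,q)=(3,5)$;
\item[(D)] $(A_+a_-)$, if $N=2$ and $p+q\le8$;
\item[(E)] $(A_+a_+a_-)$ for $N=3$ and $(A_+A_+a_-a_+a_-A_-)$ for $N=6$, if $(p,q)=(2,3)$.
\end{itemize}
\end{theorem}

The second result shows how far from the fold the stacked codes stay stable.

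\begin{theorem}\label{th2}
Let $N\to\infty$ along the lengths covered by (B) or (C), and let $(\gamma_N,\gamma_{p,q})$ be the largest interval adjacent to the fold on which the corresponding code is stable. Then
\[
1-\frac{\gamma_N}{\gamma_{p,q}}=\frac{81\pi^4(q-1)(q-p)}{8(p+q-2)^2}\,\frac{1+o(1)}{N^4}.
\]
Consequently, for all large $N$, the only codes that are stable for every $\gamma\in(0,\gamma_{p,q})$ are $\mathcal A_A$ and $\mathcal A_a$.
\end{theorem}

\begin{remark}
For $p=2$, the thresholds $q>6$ and $q>7$ for $\mathcal A^+_{k,k}$ both appear in \cite{AKP}. By (C), the first is correct. The six-site code in (E) is absent from Table 1 of \cite{AKP}, which stops at $\gamma=0.996\gamma_{2,3}$. For $(p,q)=(3,5)$, codes with equally many small and large symbols were inconclusive in \cite{AKP}. They are treated in Proposition \ref{cq}, which is not restricted to the fold.
\end{remark}

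At the fold, the problem reduces to a tridiagonal sign matrix of the Feinberg--Zee type \cite{FZ}. The case of two blocks of equal signs, including the multiple eigenvalues that we meet for the stacked codes, was studied by Davies and Levitin \cite{DL}. We borrow the count of cyclotomic factors modulo $2$ from the work of Borwein and Choi \cite{BC}. Lemma \ref{struct} reflects the relations in the Hecke groups that underlie Rosen's continued fractions \cite{R}. Everything we need from these sources is proved below.

Section \ref{s2} reduces the stability problem to a polynomial. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s3} and \ref{s4}, and Section \ref{s5} lists open problems.

\section{Stability of ILMs in the anticontinuum limit}\label{s2}

\subsection{Truncated eigenvalue problem}
Let
\[
m_n=\frac{\tilde u_n^2}{f'(\tilde u_n)},\qquad k_n=\tilde u_n\tilde u_{n+1},\qquad S_n=m_1+\dots+m_n,\qquad
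\Gamma=\frac{k_1\cdots k_{N-1}}{m_1\cdots m_N}.
\]
Let ${\bf M}={\rm diag}(m_n)$, and let ${\bf K}$ be the symmetric matrix of the form $\sum_{n<N}k_n(\phi_{n+1}-\phi_n)^2$. Define the polynomial $R$ of degree $N-1$ by $\lambda R(\lambda)=\det(\lambda-{\bf M}^{-1}{\bf K})$. Denote by $\rho_0$ and $\rho_1$ the elementary symmetric functions of orders $N-1$ and $N-2$ of its roots. The matrix-forest theorem for a path gives
\begin{equation}\label{rho}
\rho_0=\Gamma S_N,\qquad \rho_1=\Gamma\sum_{n=1}^{N-1}\frac{S_n(S_N-S_n)}{k_n}.
\end{equation}
The next lemma is a version of \cite[Lemma 3]{AKP} that allows multiple roots.

\begin{lemma}\label{red}
For small $\varepsilon>0$, the spectrum of ${\bf L}^+{\bf L}^-$ consists of a real part near $1$, the point $0$, and the numbers $\varepsilon\lambda_j$, where $\lambda_1,\dots,\lambda_{N-1}$ are the roots of a real monic polynomial $R+O(\varepsilon)$. Moreover,
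\begin{equation}\label{prod}
\lambda_1\cdots\lambda_{N-1}=(\Gamma+O(\varepsilon))\,\langle({\bf L}^+)^{-1}{\bf u},{\bf u}\rangle .
\end{equation}
Hence a code is unstable if $R$ has a root outside $[0,\infty)$, and it is stable if all roots of $R$ are simple and positive.
\end{lemma}

\begin{proof}
Let $\Pi_0$ project onto the sites $1,\dots,N$. Since ${\bf L}^+{\bf L}^-=I-\Pi_0+O(\varepsilon)$, the Riesz projection near $0$ is $\Pi=\Pi_0+O(\varepsilon)$. The operator ${\bf L}^+{\bf L}^-$ is symmetric in the form $\langle({\bf L}^+)^{-1}\cdot,\cdot\rangle$, which is coercive on $\ker\Pi$. Thus the spectrum near $1$ is real.

Since ${\bf L}^-{\bf u}=0$, we can write ${\bf u}=\sum_{n=1}^N{\bf w}_n$, where ${\bf w}_n=(\tilde u_n+O(\varepsilon))\Pi{\bf e}_n$ and ${\bf e}_n$ are the unit vectors. For $1\le n\le N$ we have ${\bf L}^-{\bf e}_n=O(\varepsilon)$ and ${\bf L}^-_{nn}=\varepsilon(u_{n-1}+u_{n+1})/u_n$. Therefore the Gram matrices of $\varepsilon^{-1}{\bf L}^-$ and $({\bf L}^+)^{-1}$ in the basis ${\bf w}_n$ are ${\bf K}_\varepsilon={\bf K}+O(\varepsilon)$ and ${\bf M}_\varepsilon={\bf M}+O(\varepsilon)$. On the range of $\Pi$, the operator acts as $\varepsilon{\bf M}_\varepsilon^{-1}{\bf K}_\varepsilon$. Finally, ${\bf K}_\varepsilon{\bf 1}=0$, so ${\rm adj}\,{\bf K}_\varepsilon=(k_1\cdots k_{N-1}+O(\varepsilon)){\bf 1}{\bf 1}^T$. Since ${\bf 1}^T{\bf M}_\varepsilon{\bf 1}=\langle({\bf L}^+)^{-1}{\bf u},{\bf u}\rangle$, this gives (\ref{prod}).
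\end{proof}

\begin{lemma}\label{cluster}
Let real monic polynomials $Y_t=Y_0+O(t)$ of fixed degree have only real roots along a sequence $t\downarrow0$. Let $x_0$ be a root of $Y_0$ of multiplicity $\mu$. Then $Y_t(x_0)=O(t^{\mu/2})$ along this sequence. If $x_0=0$ and all roots are nonnegative, then the $\mu$ roots near $0$ are $O(t)$.
\end{lemma}

\begin{proof}
The sums $\sum(x_j-x_0)$ and $\sum(x_j-x_0)^2$ over the $\mu$ roots near $x_0$ are contour integrals involving $Y_t'/Y_t$, so both are $O(t)$. The terms of the second sum are nonnegative. In the last case, so are the terms of the first.
\end{proof}

\subsection{The cubic--quintic case}
A code is {\it balanced} if it has equally many small and large symbols. For $(p,q)=(3,5)$ we have $m_n=\pm\frac12(1-4\gamma)^{-1/2}$, so $R(0)=0$ for balanced codes. Let $n_{AA},n_{aa},n_{aA}$ be the sums of ${\rm sign}\,k_n$ over the bonds that join two large symbols, two small symbols, and one of each. Put
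\[
\Theta=\frac{2\gamma\,(n_{AA}-n_{aa})}{(1-4\gamma)^{3/2}}+\frac{n_{aA}}{4\sqrt\gamma}.
\]
For a balanced code, $n_{AA}-n_{aa}+n_{aA}$ is odd, so $\Theta$ has at most one zero in $(0,\frac14)$.

\begin{prop}\label{cq}
Let $(p,q)=(3,5)$, and let a balanced code satisfy $\Theta\ne0$. If $\rho_1=0$, the code is unstable. If all roots of $R$ are simple and nonnegative, the code is stable for $\Gamma\Theta<0$ and unstable for $\Gamma\Theta>0$. In particular, both $(A_+a_+)$ and $(A_+a_-)$ are stable for every $\gamma\in(0,\frac14)$.
\end{prop}

\begin{proof}
Replace the term $u$ in $f$ by $\omega u$. The ILM is analytic in $(\omega,\varepsilon)$ near $(1,0)$ and is a critical point of $\sum_n[\varepsilon(u_{n+1}-u_n)^2+\omega u_n^2-\frac12u_n^4+\frac\gamma3u_n^6]$. The critical value $d$ satisfies $\partial_\omega d=\|{\bf u}\|^2$ and $\partial_\varepsilon d=\sum(u_{n+1}-u_n)^2$. Since ${\bf L}^+\partial_\omega{\bf u}=-{\bf u}$, we have $\langle({\bf L}^+)^{-1}{\bf u},{\bf u}\rangle=-\frac12\partial^2_\omega d$.

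At $\varepsilon=0$, we have $A^2,a^2=(1\pm\sqrt{1-4\gamma\omega})/(2\gamma)$ and $aA=\sqrt{\omega/\gamma}$, so $\|{\bf u}\|^2=N/(2\gamma)$ does not depend on $\omega$. Hence, at $\omega=1$,
\[
\langle({\bf L}^+)^{-1}{\bf u},{\bf u}\rangle=\varepsilon\,\partial_\omega^2\big(n_{AA}A^2+n_{aa}a^2+n_{aA}aA\big)+O(\varepsilon^2)=-\varepsilon\Theta+O(\varepsilon^2).
\]
If $\rho_1=0$, then $0$ is a multiple root of $R$. Spectral stability along a sequence $\varepsilon\downarrow0$ would then make (\ref{prod}) $O(\varepsilon^2)$ by Lemma \ref{cluster}, which is false. In the second case, (\ref{prod}) gives the sign of the only small $\lambda_j$. For the two codes with $N=2$, we have $R=\lambda$ and $\Gamma\Theta<0$.
\end{proof}

\subsection{Parametrization near the fold}
We use $t=\log(A/a)$ as the parameter. It decreases to $0$ as $\gamma$ increases to $\gamma_{p,q}$. Define $h$ and $\nu$ by
\[
e^{2h(t)}=\frac{A^2|f'(a)|}{a^2f'(A)},\qquad \nu=\frac{8-p-q}{6}\le\frac12 .
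\]

\begin{lemma}\label{hl}
The function $h$ is odd and analytic near $0$, and $h=\nu t+O(t^3)$. In the two cases with $\nu=0$, we have $h\equiv0$ for $(3,5)$ and $h=t^3/10+O(t^5)$ for $(2,6)$.
\end{lemma}

\begin{proof}
Let $\alpha=p-1$ and $\beta=q-1$. Solving $f(a)=f(ae^t)=0$ for $a^\alpha$ and $\gamma a^\beta$ gives
\[
f'(a)=\beta\gamma a^\beta-\alpha a^\alpha=\frac{\beta(e^{\alpha t}-1)-\alpha(e^{\beta t}-1)}{e^{\beta t}-e^{\alpha t}},
\]
and $f'(A)$ is obtained by $t\to-t$. Therefore
\[
e^{2h}=e^{(2-\alpha-\beta)t}\frac{W(t)}{W(-t)},\qquad W(t)=\sum_{n\ge0}\frac{\beta^{n+1}-\alpha^{n+1}}{\beta-\alpha}\frac{2t^n}{(n+2)!}=1+\frac{\alpha+\beta}3t+\dots
\]
For $(2,6)$, we have $W=1+2t+\frac{31}{12}t^2+\frac{13}5t^3+\dots$, and the cubic coefficient of $\log W$ is $\frac1{10}$. The case $(3,5)$ follows from the values of $m_n$ given above.
\end{proof}

To each code we assign the {\it word} $\sigma=\sigma_1\dots\sigma_{2N-1}$ of signs $\sigma_{2n-1}={\rm sign}\,m_n$ and $\sigma_{2n}={\rm sign}\,k_n$. It determines the code up to an overall sign. We write $s^n$ for $n$ copies of a sign $s$, and $\bar s=-s$. The constant words correspond to $\mathcal A_A$ and $\mathcal A_a$. The word $+^N-^{N-1}$ corresponds to the stacked code in (B) or (C).

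Multiplying ${\bf M}$ and ${\bf K}$ by positive constants, we may assume that
\begin{equation}\label{E}
E_{2n-1}:=m_n=\sigma_{2n-1}e^{\sigma_{2n-1}h},\qquad E_{2n}:=k_n^{-1}=\sigma_{2n}e^{-(\sigma_{2n-1}+\sigma_{2n+1})t/2}.
\end{equation}
Let ${\bf E}={\rm diag}(E_j)$, and let ${\bf B}$ be the adjacency matrix of the path with $2N-1$ vertices. The odd-indexed block of $({\bf E}^{-1}{\bf B})^2$ is similar to ${\bf M}^{-1}{\bf K}$. Writing $R=R_t$, we obtain
\[
P_t(x):=\det(x-{\bf E}^{-1}{\bf B})=xR_t(x^2).
\]
The leading principal minors satisfy
\begin{equation}\label{rec}
P^{(j+1)}=xP^{(j)}-c_jP^{(j-1)},\qquad c_j=(E_jE_{j+1})^{-1}.
\end{equation}
Replacing $\sigma$ by $-\sigma$ replaces $P_t$ by $P_{-t}$.

\section{Stability of ILMs near the fold}\label{s3}

A {\it run} of a word is a maximal block of equal signs, and a {\it change} is an index $j$ with $\sigma_j\ne\sigma_{j+1}$. We write $\sum'$ for sums over changes and $j^*$ for the even one of $j$ and $j+1$. Let $r$ be the number of runs. Let $\eta$ be the number of runs of length one, with interior ones counted twice. For $D\ge2$, let $\mu_D$ be the multiplicity of $x_D=2\cos(\pi/D)$ as a root of $P_0$.

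\subsection{Eigenvectors at the fold}
For a real root $x\ne0$ of $P_0$, the eigenvector $\psi$ solves
\begin{equation}\label{psi}
\psi_{j-1}+\psi_{j+1}=x\sigma_j\psi_j,\qquad \psi_0=\psi_{2N}=0 .
\end{equation}
The adjugate of $x{\bf E}-{\bf B}$ at $t=0$ is $\psi\psi^T/(\psi_1\psi_{2N-1})$. With $C=(\psi_1\psi_{2N-1}\prod\sigma_j)^{-1}$, Jacobi's formula gives
\begin{equation}\label{der}
P_0'(x)=C\sum\sigma_j\psi_j^2,\qquad \partial_tP_t(x)|_{t=0}=CxF,\qquad F:=\sum E_j'(0)\psi_j^2 .
\end{equation}
By (\ref{E}), $E'_{2n-1}(0)=\nu$, while $E_{2n}'(0)+1$ is the number of changes among $2n-1$ and $2n$. Hence
\begin{equation}\label{F}
F=\nu\,\Sigma_o-\Sigma_e+{\sum}'\psi_{j^*}^2,
\end{equation}
where $\Sigma_o$ and $\Sigma_e$ are the sums of $\psi_j^2$ over odd and even $j$. If $|\psi_j|=|\sin j\theta|$ for all $j$, where $\theta=k\pi/N$ and $0<k<N/2$, then $\Sigma_o=\Sigma_e=N/2$, so that
\begin{equation}\label{Fs}
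F=(\nu-1)N/2+{\sum}'\psi_{j^*}^2 .
\end{equation}
The {\it weight} of a set of sites is the sum of $\psi_j^2$ over it. A {\it piece} is a maximal segment on which $\psi$ does not vanish.

\begin{lemma}\label{struct}
Let $D\ge3$, $\theta=\pi/D$, and let $\psi$ solve (\ref{psi}) with $x=x_D$ and $\psi_1=\sin\theta$. Then every piece reduces to a constant word of length $D-1$, called its core, by successive deletions of runs interior to the piece, with the following properties.
\begin{itemize}
\item[(a)] The length of each deleted run is a multiple of $D$. Hence $\psi$ vanishes only at multiples of $D$, and $D\mid2N$.
\item[(b)] The values of $|\psi_j|$ at the remaining sites are unchanged. On each core they are $\sin\theta,\dots,\sin(D-1)\theta$, so that its weight is $D/2$.
\item[(c)] Each deletion removes exactly two changes, at which $(|\psi_j|,|\psi_{j+1}|)$ is the same pair $(v,w)$. If the deleted run has length $n$, its weight is $n(v^2+w^2+xvw)/(2\sin^2\theta)$.
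\end{itemize}
\end{lemma}

\begin{proof}
On a run of sign $s$, together with its two neighboring sites, $s^j\psi_j=C_1\sin(j\theta+C_2)$. The quantity
\begin{equation}\label{I}
I=\psi_j^2+\psi_{j+1}^2-sx\psi_j\psi_{j+1}=C_1^2\sin^2\theta
\end{equation}
is the same for all pairs $(j,j+1)$ that meet the run. If the piece is a single run, its length is $D-1$.

Otherwise, take a run of the piece with the largest $I$. Where it meets another run of the piece, the two values of $I$ differ by $-2sx\psi_j\psi_{j+1}$, and this must be positive. So the sinusoid has a zero strictly between $j$ and $j+1$. Its zeros are $D$ apart, so none of them is an integer. Therefore the other end of the run is not an end of the piece, and the same argument applies there. Thus the length $n$ of the run is a multiple of $D$.

The pair $(\psi_j,\psi_{j+1})$ is then the same at both ends, up to a common sign. Deleting the run and adjusting the sign of $\psi$ to its right gives a solution for the shorter word. The two neighboring runs merge, and the deleted weight is $nC_1^2/2$. Induction gives (a) and (c). The end sites of each piece survive, and $|\psi_{j-1}|=|\psi_{j+1}|$ whenever $\psi_j=0$. This gives (b).
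\end{proof}

\begin{lemma}\label{Fneg}
Let $x_D$ be a root of $P_0$. Then $F<0$ at $x_D$ if either (i) $D\ge6$, or (ii) $D\ge3$, $\nu\le0$, and $\eta=0$.
\end{lemma}

\begin{proof}
(i) Multiplying (\ref{psi}) by $(-1)^{j+1}\sigma_j\psi_j$ and summing, we get $x(\Sigma_o-\Sigma_e)\le2\sum'|\psi_j\psi_{j+1}|$. Since $\nu\le\frac12$, (\ref{F}) yields
\[
4F\le-\sum\psi_j^2+{\sum}'\Big[4(\psi_j^2+\psi_{j+1}^2)+\frac6x|\psi_j\psi_{j+1}|\Big].
\]
We apply Lemma \ref{struct}. Since $\sin^2\theta\le\frac14$ and $x>1$, a deleted run has weight at least $12(v^2+w^2+xvw)$. This exceeds the contribution $8(v^2+w^2)+12vw/x$ of its two changes. Every remaining change joins a zero of $\psi$ to an end of a piece and contributes $4\sin^2\theta\le1$. There are at most two of these per piece, whereas each core has weight $D/2\ge3$. Hence $F<0$.

(ii) Here $E_j'(0)\le0$ for all $j$. Since the word has odd length and no run of length one, there is a first $n$ with $\sigma_{2n-1}=\sigma_{2n}=\sigma_{2n+1}$. The prefix $\sigma_1\dots\sigma_{2n-1}$ has the form $ss\bar s\bar sss\dots$, with no run longer than two. If $F=0$, then $\psi_{2n}=0$, because $E'_{2n}(0)=-1$. Lemma \ref{struct} then applies to the prefix, and no deletion is possible. So $D=3$, $3\mid2n$, and $\sigma_4\sigma_5$ is a core. This contradicts $\sigma_4\ne\sigma_5$.
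\end{proof}

\subsection{Multiplicities of the roots}
Write $N=2^\tau M$ with $M$ odd, and let $\varphi$ be Euler's function. Note that $\sum_{j=0}^J\varphi(2^j)=2^J$.

\begin{lemma}\label{arith}
Assume that all roots of $P_0$ are real, and put $\mu_1=1$. Then $\mu_D=0$ unless $D\mid2N$, and
\begin{equation}\label{count}
\sum_{j=0}^{\tau+1}\varphi(2^j)\,\mu_{2^jd}=2^{\tau+1}\qquad\text{for every }d\mid M .
\end{equation}
Moreover,
\begin{align}
2r&=\mu_2+1, & 2\mu_4+4\eta&=\mu_2+1 &&\text{if }M=1,\label{tr1}\\
2r&=\mu_2+1+\mu_M-\mu_{2M}, & \mu_M+\mu_{2M}-2\mu_{4M}+2\mu_4+4\eta&=\mu_2+1&&\text{if $M$ is prime}.\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
At $t=0$ we have $c_j=\pm1$. By (\ref{rec}), $|P^{(j)}(x)|$ increases with $j$ if $|x|\ge2$, so the roots lie in $(-2,2)$. Define the monic integer polynomial $G$ by $G(z^2)=z^{2N-1}P_0(z+z^{-1})$. Its roots lie on the unit circle and differ from $1$. By Kronecker's theorem, $G$ is a product of cyclotomic polynomials, and hence $G=\prod_{D\ge2}\Phi_D^{\mu_D}$. Lemma \ref{struct}(a) shows that only divisors $D$ of $2N$ occur.

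Modulo $2$, the polynomial $P_0$ does not depend on the word. Therefore
\[
(y-1)G(y)\equiv y^{2N}-1\equiv\prod_{d\mid M}\Phi_d(y)^{2^{\tau+1}}\pmod 2 .
\]
Modulo $2$, the $\Phi_d$ with odd $d$ are pairwise coprime, and $\Phi_{2^jd}\equiv\Phi_d^{\varphi(2^j)}$. This proves (\ref{count}).

The roots of $P_0$ satisfy
\[
\sum x^2=2\sum c_j=4N-4r,\qquad \sum x^4=2\sum c_j^2+4\sum c_jc_{j+1}=12N-16r+8\eta .
\]
For the roots $y$ of $G$, it follows that
\[
\sum y=\tfrac12\sum(x^2-2)=1-2r,\qquad \sum y^2=\tfrac12\sum(x^4-4x^2+2)=4\eta-1 .
\]
For $D=2,4$, the primitive $D$-th roots of unity have the sums $-1,0$, and their squares have the sums $1,-2$. For an odd prime $M$ and $D=M,2M,4M$, these sums are $-1,1,0$ and $-1,-1,2$. Both sums vanish if $8\mid D$. This gives (\ref{tr1}) and (\ref{tr2}).
\end{proof}

We call a code a {\it candidate} if it fails to be unstable along some sequence $t\downarrow0$. There are finitely many codes of length $N$, so all the other codes are unstable on a common interval adjacent to the fold.

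\begin{lemma}\label{cand}
For a candidate, all roots of $P_0$ are real, and:
\begin{itemize}
\item[(a)] $\mu_D\le2$ if $D\ge3$ and $F\neq0$ at $x_D$; in particular, $\mu_D\le 2$ for all $D\ge6$;
\item[(b)] $\mu_2\le7$, and $\mu_2\le3$ if $\nu\ne0$ or $N=4$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{red}, the roots of $R_t$ are nonnegative along the sequence. So $P_t$ and $P_0$ have only real roots. Part (a) follows from (\ref{der}) and Lemmas \ref{cluster} and \ref{Fneg}.

For (b), let $0$ be a root of $R_0$ of multiplicity $\mu\ge1$, so that $\mu_2=2\mu+1$. By (\ref{rho}), the code is balanced and $\rho_0=\Gamma N\sinh h$. By Lemma \ref{cluster}, $\rho_0=O(t^\mu)$ and $\rho_1=O(t^{\mu-1})$. Lemma \ref{hl} now gives $\mu=1$ if $\nu\ne0$, and $\mu\le3$ for $(2,6)$. For $(3,5)$, Proposition \ref{cq} shows that $\rho_1\not\equiv0$. By (\ref{rho}), $\rho_1/\Gamma$ is a linear combination of $e^{-t},1,e^t$. It vanishes at $t=0$ to order at most two, so again $\mu\le3$.

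Finally, let $N=4$ and $\mu\ge2$, so that $\nu=0$. At $t=0$, the condition $\rho_1=0$ reads $\sigma_2+\sigma_4S_2^2+\sigma_6=0$ with $S_2\in\{0,\pm2\}$. Hence $\sigma_1=-\sigma_3$, $\sigma_5=-\sigma_7$, and $\sigma_2=-\sigma_6$. Then $k_1=-k_3$ for all $t$, and $\rho_1=O(h)$. For $(3,5)$, this contradicts $\rho_1\not\equiv0$. For $(2,6)$, the sum $\rho_1/\rho_0$ of the reciprocals of the roots of $R_t$ is bounded. This is impossible, because the roots are positive and one of them tends to $0$.
\end{proof}

\subsection{Classification of the candidates}

\begin{prop}\label{class}
Up to reversal, the word of a candidate is constant or equal to $s^N\bar s^{N-1}$, except possibly for $(p,q)=(2,3)$ and $N=6$. In that case it may also be $s^3\bar s^6s^2$, or a word of the form
\begin{equation}\label{exc}
s\,s\,\zeta\,\bar s\,\bar s\;\sigma_6\;\bar s'\,\bar s'\,\zeta'\,s'\,s'
\end{equation}
with $s'=\bar s$ and $\mu_3=4$.
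\end{prop}

\begin{proof}
For $N=2$, the remaining words are $s\bar ss$, for which $R_0=\lambda+2$. Let $N\ge3$. If $\mu_{2N}\ge1$, the word is constant by Lemma \ref{struct}. So we assume that $\mu_{2N}=0$.

{\it Case 1: $\mu_N\ge1$.} By Lemma \ref{struct} with $D=N$, there are either two cores, or one core and one deleted run. Apart from the words in the statement, this leaves
\[
s^{N-1}\bar ss^{N-1}\qquad\text{and}\qquad s^i\bar s^Ns^{N-1-i},\quad 1\le i\le N-2 .
\]
Let $D\mid N$, $D\ge3$, $\theta=\pi/D$, and $\psi_1=\sin\theta$. For the first word, $\psi_N=0$ and $\sum\sigma_j\psi_j^2\ne0$, so $\mu_D=1$ by (\ref{der}).

For the second word, $|\psi_j|=|\sin j\theta|$ on the outer runs, which have total weight $N/2$. By (\ref{I}), the middle run has weight $N(\sin^2\theta+2sx_D\psi_i\psi_{i+1})/(2\sin^2\theta)$. Hence $\mu_D=1$ unless $\psi_i\psi_{i+1}=0$. In particular, $\mu_N=1$. If $\psi_i\psi_{i+1}=0$, then $N\ge2D$ and (\ref{Fs}) applies. It gives
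\begin{equation}\label{Fb}
F\le(\nu-1)N/2+2\sin^2\theta\le-D/2+2\sin^2(\pi/D)\le0 .
\end{equation}
Equality requires $D=3$, $N=6$, $\nu=\frac12$, and $i\in\{2,3\}$, which is the first exception in the statement.

Otherwise, $\mu_N=1$ and $\mu_D\le2$ for all divisors $D\ge3$ of $N$. If $M>1$, this contradicts (\ref{count}) with $d=M$. If $M=1$, then $\mu_2=5$ by (\ref{tr1}), so $N\ge8$ by Lemma \ref{cand}(b). The left side of (\ref{count}) is then at most $6+2(N/2-2)+N/2<2N$, which is again a contradiction.

{\it Case 2: $\mu_N=0$.} By (\ref{count}) with $d=M$, we have $\tau\ge1$ and
\begin{equation}\label{four}
\sum_{j=0}^{\tau-1}\varphi(2^j)\,\mu_{2^jM}=4\sum_{j=0}^{\tau-1}\varphi(2^j).
\end{equation}
By Lemma \ref{cand}(a), this is impossible for $M\ge7$.

Let $M=1$. If $N=4$, then $\mu_2=7$, which Lemma \ref{cand}(b) excludes. If $N\ge8$, then (\ref{four}) gives $1+\mu_2+2\mu_4\ge N+8\ge16$. Together with (\ref{tr1}) and $\mu_2\le7$, this forces $\mu_2=7$, $\mu_4=4$, and $\eta=0$. Then $\nu=0$ by Lemma \ref{cand}(b), and Lemmas \ref{Fneg}(ii) and \ref{cand}(a) give $\mu_4\le2$, a contradiction.

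Let $M\in\{3,5\}$. Then $\mu_M\ge4$ by (\ref{four}). If $\tau=2$, then $\mu_M+\mu_{2M}=8$ and $\mu_{4M}=0$. If $\tau\ge3$, then $\mu_M+\mu_{2M}\ge2^\tau+4\ge12$ and $\mu_{4M}\le2$. In both cases, (\ref{tr2}) forces $\mu_2=7$ and $\eta=0$. As before, this implies $\mu_M\le2$, a contradiction.

It remains to consider $M\in\{3,5\}$ and $\tau=1$. Here $\mu_M=4$, and $\mu_2\le3$ by (\ref{count}) with $d=1$. Then (\ref{tr2}) gives $\mu_2=3$, $\eta=0$, and $r=4$. Apply Lemma \ref{struct} with $D=M$. There are three changes, so there is at most one deletion.

Suppose that there is one. Then $v,w\ge\sin\theta$, so the deleted run has weight at least $3D/2$. Since $2N=4D$, there are at most three cores, each of weight $D/2$. By (\ref{der}), $\sum\sigma_j\psi_j^2=0$, so there must be three cores, all of the same sign. Then $\sigma_1=\sigma_{2N-1}$, which contradicts $r=4$.

Thus there are four cores, and (\ref{Fs}) applies. Since $\eta=0$, exactly one change is adjacent to each of the zeros $D,2D,3D$, and the signs of the cores alternate. The change at $2D$ has $\psi_{j^*}=0$, so (\ref{Fb}) holds. Lemma \ref{cand}(a) requires $F=0$. Hence $D=3$ and $\nu=\frac12$, which is the second exception.
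\end{proof}

\subsection{Proof of Theorem \ref{th1}}
We examine the words left by Proposition \ref{class} for small $t>0$.

{\it Constant words.} All $c_j$ are positive, so $P_t$ is the characteristic polynomial of a Jacobi matrix. Its roots are real and simple. This recovers the known item (A).

{\it The word $+^N-^{N-1}$.} Let $U_n(2\cos\theta)=\sin(n+1)\theta/\sin\theta$. Expanding the determinant along row $N$ gives $P_0=xU_{N-1}^2$. The positive roots $x_0=2\cos\theta$, where $\theta=k\pi/N$ and $0<k<N/2$, are double. The eigenvector is $\psi_j=\sin j\theta$ for $j\le N$ and $\psi_j=(-1)^{j-N-1}\sin j\theta$ for $j>N$. Hence $C=\sin^{-2}\theta$ in (\ref{der}), and
\[
P_t(x)=x_0U_{N-1}'(x_0)^2(x-x_0)^2+\frac{x_0F}{\sin^2\theta}\,t+O(|x-x_0|^3+t|x-x_0|+t^2).
\]
By (\ref{Fs}), $F=(\nu-1)N/2$ for even $N$, and $F=(\nu-1)N/2+\sin^2\theta$ for odd $N$. Thus $F<0$, except when $N=3$ and $(p,q)=(2,3)$, a case treated below. So each double root splits into two simple real roots. For odd $N$, this proves (B).

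For even $N$, there is one more root of $R_t$, near $0$. It has the sign of $\rho_0=\Gamma N\sinh h$, where $\Gamma<0$. By Lemma \ref{hl}, the code is stable for $p+q\ge9$, and it is unstable for $p+q\le7$ and for $(2,6)$. For $(3,5)$, we have $n_{AA}=-n_{aa}\ge0$ and $n_{aA}=1$. Hence $\Theta>0$, and the code is stable by Proposition \ref{cq}. This proves (C).

{\it The word $-^N+^{N-1}$.} Here $t$ is replaced by $-t$. For $N\ge3$, apart from the same exception, the double roots become nonreal and the code is unstable. For $N=2$, the code is $(A_+a_-)$, and the only root is $\rho_0=2\Gamma\sinh h$ with $\Gamma>0$. Lemma \ref{hl} and Proposition \ref{cq} give (D).

{\it The exceptions for $(p,q)=(2,3)$.} Let $\delta=\sqrt{1-4\gamma}$. Then $|\tilde u_n|=(1+\sigma_{2n-1}\delta)/(2\gamma)$ and $f'(\tilde u_n)=\sigma_{2n-1}\delta|\tilde u_n|$. After a positive rescaling of $\lambda$, we have
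\[
c_{2n-1}=\sigma_{2n-1}\sigma_{2n}(1+\sigma_{2n+1}\delta),\qquad c_{2n}=\sigma_{2n}\sigma_{2n+1}(1+\sigma_{2n-1}\delta).
\]
Put $z=\lambda-1$. For the word $ss\zeta\bar s\bar s$, the recurrence (\ref{rec}) gives
\[
R=R_\zeta:=(z-\zeta\delta)(z-3\zeta\delta),\qquad P^{(4)}=\lambda z-s\zeta+O(\delta).
\]
Hence both words $s^3\bar s^2$ are stable near the fold. They correspond to $\mathcal A^-_{2,1}$ and $(A_+a_+a_-)$.

For $N=6$, both exceptions have the form (\ref{exc}), where $s'=s$ for the word $s^3\bar s^6s^2$. We have $c_5=-s\sigma_6+O(\delta)$ and $c_6=-s'\sigma_6+O(\delta)$. Expanding along row $6$, we obtain for $z$ near $0$
\begin{align*}
R&=\lambda R_\zeta R_{\zeta'}+\sigma_6\big(s\lambda z-\zeta+O(\delta)\big)R_{\zeta'}+\sigma_6\big(s'\lambda z-\zeta'+O(\delta)\big)R_\zeta\\
&=\lambda z^4+\sigma_6\big[(s+s')\lambda z^3-(\zeta+\zeta')z^2+8\zeta\zeta'z\delta\big]+O(|z|^2\delta+\delta^2).
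\end{align*}
If $s'=\bar s$ and $\mu_3=4$, then $\zeta'=-\zeta$. For $z=\delta^{1/3}Z$, we get $\delta^{-4/3}R\to Z^4-8\sigma_6Z$. The limit has nonreal roots, so these codes are unstable.

For $s^3\bar s^6s^2$, we have $\sigma_6=\zeta'=\bar s$ and $\zeta=s$. At $\delta=0$, $R=\lambda(\lambda-1)^3(\lambda-3)$. For $z=\delta^{1/2}Z$, we get $\delta^{-3/2}R\to-2Z^3+8sZ$. If $s=-$, the code is unstable. If $s=+$, the triple root splits into three simple real roots. The root near $0$ is positive, because $\Gamma>0$ and $S_6>0$ in (\ref{rho}). So the word $+^3-^6+^2$ is stable. Its code is $(A_+A_+a_-a_+a_-A_-)$. This proves (E) and completes the proof. \qed

\section{Stability window of long stacked codes}\label{s4}

We now prove Theorem \ref{th2}. The amplitudes $a$ and $A$ solve $\log\gamma=\log(u^{p-1}-1)-(q-1)\log u$. At its maximum, the right side has the second derivative $-(q-1)(q-p)$ with respect to $\log u$. Hence $1-\gamma/\gamma_{p,q}\sim\frac18(q-1)(q-p)t^2$. Put
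\[
t_N=\frac{3\pi^2}{2(1-\nu)N^2}=\frac{9\pi^2}{(p+q-2)N^2}.
\]
It suffices to show, for each fixed $\vartheta\in(0,1)$ and all large $N$, that the code is stable for $0<t\le\vartheta t_N$ and unstable at some $t=(1+o(1))t_N$. The last assertion of Theorem \ref{th2} then follows from Theorem \ref{th1} and the stability of $\mathcal A_A$ and $\mathcal A_a$ for all $\gamma$.

Let $g=e^{(t-h)/2}$ and $b=ge^h$. For the code $\mathcal A^\kappa_{n,m}$, the first $2n-2$ coefficients $c_j$ equal $g^2$. The next two are $\kappa e^{-h}$ and $-\kappa e^{h}$, and the remaining $2m-2$ equal $g^{-2}$. Set
\[
x=2g\cos\theta_1=2g^{-1}\cos\theta_2,\qquad X_j=\sin j\theta_1,\qquad Y_j=\sin j\theta_2 .
\]
Expanding along row $2n$ gives
\[
\Psi:=g^{2m-2n}X_1Y_1P_t(x)=xX_{2n}Y_{2m}-\kappa b^{-1}X_{2n-1}Y_{2m}+\kappa bX_{2n}Y_{2m-1}.
\]
In our case, $(2n,2m,\kappa)$ is $(N,N,+)$ or $(N+1,N-1,-)$. Eliminating $X_{N-1}$ or $Y_{N-2}$ by the three-term recurrence, we obtain
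\begin{equation}\label{Psi}
\Psi=\begin{cases}
b^{-1}X_{N+1}Y_N+bX_NY_{N-1}+(1-e^{-t})xX_NY_N,& N\text{ even},\\
bX_{N+1}Y_N+b^{-1}X_NY_{N-1}+(1-e^{t})xX_{N+1}Y_{N-1},& N\text{ odd}.
\end{cases}
\end{equation}
All constants below are independent of $N$ and $t$.

\subsection{Stability for $0<t\le\vartheta t_N$}
For $\theta_2\in[\pi/N,\pi/2)$, put $\Delta=N(\theta_1-\theta_2)>0$. Since $d\theta_1/d\theta_2=g^{-2}\sin\theta_2/\sin\theta_1<1$, the function $\Delta$ is largest at $\theta_2=\pi/N$. There $N\theta_1\le\pi\sqrt{1+3\vartheta}+o(1)$. Thus $\Delta\le\pi-2c$ for a fixed $c\in(0,\pi/4)$ and all large $N$. We also have
\[
(\theta_1-\theta_2)\sin\theta_2\le\cos\theta_2-\cos\theta_1=\tfrac12(g-g^{-1})x\le\theta_1-\theta_2 .
\]
It follows that $\sin\Delta\ge c'Ntx$ for some $c'>0$, and that $\Delta\sin\theta_2=O(x/N)$.

Let $1\le k<N/2$. At $\theta_2=k\pi/N$, formula (\ref{Psi}) gives
\[
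\Psi=-\sin\theta_2\,\big[(1+O(t))\sin\Delta+O(tx)\big]<0 .
\]
At $\theta_2=(k\pi+c)/N$, we have $1/N=O(x)$. Hence both $t$ and $\sin\theta_1-\sin\theta_2$ are $O(x/N)$, and
\begin{align*}
\Psi&=x\sin c\,\sin(c+\Delta)-\sin\theta_2\sin\Delta+O(t+\sin\theta_1-\sin\theta_2)\\
&=x\big[\sin c\,\sin(c+\Delta)+O(1/N)\big]>0 .
\end{align*}
Since $P_t>0$ for large $x$, each $k$ yields two sign changes of $P_t$ on $(0,\infty)$.

For odd $N$, we obtain $N-1$ simple positive roots of $R_t$. For even $N$, we obtain $N-2$ disjoint intervals, each containing an odd number of its $N-1$ roots. So all roots are real and simple, and the last one has the sign of $\rho_0$. It is positive for $p+q\ge9$, while for $(3,5)$ it is zero and $\Gamma\Theta<0$. By Lemma \ref{red} and Proposition \ref{cq}, the code is stable.

\subsection{Instability near $t_N$}
Choose $t$ so that $g^2\cos(2\pi/N)=\cos(\pi/N+\pi/N^2)$. Then $t=(1+o(1))t_N$. Let $\theta_1=2\pi/N+\xi/N^2$, where $\xi$ ranges over a bounded subset of $\mathbb C$. Then $\theta_2=\pi/N+(\pi+2\xi+o(1))/N^2$, and uniformly in $\xi$,
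\[
NX_{N+1}\to\xi+2\pi,\quad NX_N\to\xi,\quad NY_N\to-(2\xi+\pi),\quad NY_{N-1}\to-2\xi .
\]
By (\ref{Psi}), $-N^2\Psi\to4\xi^2+5\pi\xi+2\pi^2$. The limit has discriminant $-7\pi^2$. By Hurwitz's theorem, $P_t$ has a nonreal root near $2$ for all large $N$, so the code is unstable by Lemma \ref{red}. This proves Theorem \ref{th2}. \qed

\section{Conclusion}\label{s5}

Near the fold, we have classified the stable codes of every length, for all integer powers $2\le p<q$. Reality of the spectrum confines the limiting roots to a cyclotomic set, while persistence away from the fold bounds their multiplicities. Apart from three short codes, only the two uniform codes and at most one stacked code satisfy both constraints. The stacked code keeps its stability on an interval of length of order $N^{-4}$.

The results concern spectral stability, with $\varepsilon\to0$ taken first. We have not treated the limit $\gamma\to0$ or the global energy minimizers, which are the other two problems raised in \cite{AKP}. We also do not know whether the whole list in Theorem \ref{th1} remains valid on an interval of length of order $N^{-4}$, or whether other codes become stable closer to the fold.

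\begin{thebibliography}{9}
\bibitem{AKA} G. L. Alfimov, P. A. Korchagin, and F. K. Abdullaev, Intrinsic localized modes for DNLS equation with competing nonlinearities: bifurcations, arXiv:2507.16025.
\bibitem{AKP} G. L. Alfimov, P. A. Korchagin, and D. E. Pelinovsky, Stability of intrinsic localized modes on the lattice with competing power nonlinearities, SIAM J. Appl. Dyn. Syst. 25 (2026), 2288--2317. Our references are to the version arXiv:2511.12649.
\bibitem{BC} P. Borwein and K.-K. S. Choi, On cyclotomic polynomials with $\pm1$ coefficients, Experiment. Math. 8 (1999), 399--407.
\bibitem{CTCM} R. Carretero-Gonz\'alez, J. D. Talley, C. Chong, and B. A. Malomed, Multistable solitons in the cubic--quintic discrete nonlinear Schr\"odinger equation, Physica D 216 (2006), 77--89.
\bibitem{DL} E. B. Davies and M. Levitin, Spectra of a class of non-self-adjoint matrices, arXiv:1311.6741.
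\bibitem{FZ} J. Feinberg and A. Zee, Non-Hermitian localization and delocalization, Phys. Rev. E 59 (1999), 6433--6443.
\bibitem{MA} R. S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity 7 (1994), 1623--1643.
\bibitem{PKF} D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Stability of discrete solitons in nonlinear Schr\"odinger lattices, Physica D 212 (2005), 1--19.
\bibitem{R} D. Rosen, A class of continued fractions associated with certain properly discontinuous groups, Duke Math. J. 21 (1954), 549--563.
\end{thebibliography}
\end{document}
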